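\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Shears, topological stability and shadowing]
{Shears, topological stability and shadowing\\ for operators on locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A16, 37B65, 37B25; Secondary 46A03.}
\keywords{Topological stability, finite shadowing, periodic shadowing, shears, generalized hyperbolicity}

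\begin{abstract}
Bernardes, Caraballo, Darji, F\'avaro and Peris showed that topological stability implies both finite shadowing
and strict periodic shadowing for invertible operators on arbitrary locally convex spaces.
We give a short proof of this theorem, in which a composition of two explicit shears turns a chain in general position
into a true orbit. No homogeneity theorem is needed, and the only external tool is the Hahn--Banach theorem.
We also derive their shadowing theorems for generalized hyperbolic operators from one formula.
Finally, we use a shear to show that twice the identity on the space of entire functions is not topologically stable,
which answers one of their questions.
\end{abstract}

\maketitle


\section{Introduction}

{\em Topological stability} and the {\em shadowing property} are two ways of saying that a dynamical system tolerates small errors.
The first compares the orbits of the system with those of nearby homeomorphisms, and the second compares them with arbitrary
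approximate orbits. Walters~\cite{Wal78} linked the two notions:
\textit{on a closed manifold of dimension two or more, topological stability implies shadowing.}
His method is to realize a finite approximate orbit, after a slight displacement, as an orbit of a nearby homeomorphism.
It depends on moving finitely many points simultaneously by a homeomorphism close to the identity,
as in a lemma of Nitecki and Shub~\cite{NitShu75}.
Kawaguchi~\cite{Kaw19} noted that this method yields strict periodic shadowing as well.

In linear dynamics, Bernardes, Caraballo, Darji, F\'avaro and Peris obtained the following theorem:
\textit{for invertible operators on any locally convex space, topological stability implies finite shadowing and
strict periodic shadowing} \cite[Theorem~13]{BCDFP}.
On Banach spaces, the implication from topological stability to shadowing is also due to Lee and Morales~\cite{LeeMor24}
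(we know of this through \cite{MTST} and have not seen their argument).
The converse for complex Banach spaces was recently proved by Dragi\v{c}evi\'c and Pituk~\cite{DraPit26}.

The only proof of the full theorem that we are aware of is the one in \cite{BCDFP}.
It follows Walters' method, and most of its length goes into moving the points:
\begin{itemize}
\item A five-step construction moves one point to another inside a connected open set, leaving the complement fixed
  \cite[Lemma~19]{BCDFP}.
\item In real dimension at least three, the pairs of points are joined by disjoint polygonal paths,
  and that construction is applied in disjoint neighborhoods of the paths \cite[Theorem~18]{BCDFP}.
\item In the plane, where paths can block each other, a further argument uses four overlapping grids
  \cite[Corollary~20]{BCDFP}.
\end{itemize}

Our objective is to dispense with all three items.
Topological stability restricts how far a perturbation moves each point, but it does not restrict which points are moved.
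We may therefore use {\em shears}, which translate each hyperplane of a parallel family within itself.
A shear is invertible however rapidly the translation varies from one hyperplane to the next, and two shears are enough
for any number of points.
Shears are a classical device: they underlie Klee's trick for extending homeomorphisms~\cite{Kle55}
and the interpolation by automorphisms of $\C^n$ in the work of Rosay and Rudin~\cite{RosRud88}.
Our contribution is to use them in Walters' method, along a splitting of the space that is fixed in advance,
so that the size of the perturbation does not depend on the length of the chain.

In Section~\ref{TSSection} we prove the theorem in its full generality (Theorem~\ref{Main}).
One argument covers every real dimension from two on, finite or infinite, and the real line is settled by a direct computation.

Section~\ref{GHSection} contains two complements, which are not used in that proof.
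We shorten the proofs of the shadowing theorems of \cite{BCDFP} for generalized hyperbolic operators (Theorem~\ref{GH}),
and we give a negative answer to \cite[Problem~D]{BCDFP} (Example~\ref{Entire}).

In Section~\ref{FinalSection} we state an open problem.


\section{Topologically stable operators}\label{TSSection}

In what follows, $X$ is a Hausdorff locally convex space over $\R$ or $\C$.
We write $L(X)$ for the set of continuous linear operators on $X$ and $GL(X)$ for the set of those that are homeomorphisms.
The word {\em neighborhood} always refers to a neighborhood of $0$ in $X$.

Let $T \in L(X)$ and let $U$ be a neighborhood.
A sequence $(x_j)_{j=0}^k$ in $X$, with $k \geq 1$, is a {\em $U$-chain} if $Tx_j - x_{j+1} \in U$ for $0 \leq j < k$,
and it is a {\em $U$-cycle} if moreover $x_k = x_0$.
The operator $T$ has the {\em finite shadowing property} if to each neighborhood $V$ there corresponds a neighborhood $U$
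such that every $U$-chain $(x_j)_{j=0}^k$ admits a vector $a \in X$ with
\[
x_j - T^j a \in V \ \ \ (0 \leq j \leq k).
\]
The {\em strict periodic shadowing property} asks the same for $U$-cycles only, but with the extra requirement that $T^k a = a$.

An operator $T \in GL(X)$ is {\em topologically stable} if to each neighborhood $V$ there corresponds a neighborhood $W$
with the following property: whenever $S$ is a homeomorphism of $X$ and $(S - T)(X) \subset W$,
some continuous map $\phi : X \to X$ satisfies
\[
T \circ \phi = \phi \circ S \ \ \ \text{ and } \ \ \ (\phi - I)(X) \subset V.
\]

This section is devoted to the following result, which is \cite[Theorem~13]{BCDFP}.

\begin{theorem}\label{Main}
On any locally convex space $X$, each topologically stable $T \in GL(X)$ has both the finite shadowing property
and the strict periodic shadowing property.
\end{theorem}

By \cite[Theorem~1]{BerPer24}, an invertible operator on a Banach space with the finite shadowing property has the
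shadowing property, that is, the analogous property for sequences indexed by $\Z$.
So, as in \cite{BCDFP}, the theorem has the consequence below.

\begin{corollary}\label{Banach}
On a Banach space, topological stability of an invertible operator implies shadowing and strict periodic shadowing.
\end{corollary}

The proof of Theorem~\ref{Main} rests on one lemma.

\begin{lemma}\label{Shear}
Let $f : X \to \R$ be a continuous real-linear functional and let $C \subset X$ be convex.
Suppose that $k \geq 1$, that $a_j, b_j \in X$ satisfy $b_j - a_j \in C \cap \Ker f$ for $0 \leq j < k$,
and that the $k$ numbers $f(a_j)$ are distinct. Then there is a homeomorphism $h$ of $X$ with
\[
h(a_j) = b_j \ \ (0 \leq j < k) \ \ \ \text{ and } \ \ \ (h - I)(X) \subset C.
\]
\end{lemma}

\begin{proof}
Let $g : \R \to X$ take the value $b_j - a_j$ at the node $f(a_j)$, be affine between consecutive nodes,
and be constant on the two remaining closed half-lines.
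Then $g$ is continuous and takes its values in the convex set $C \cap \Ker f$. Consider the shear
\[
h(x) := x + g(f(x)).
\]
Adding or subtracting a value of $g$ does not change $f$, so the continuous map $x \mapsto x - g(f(x))$ is the inverse of $h$.
The two required properties are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
None of the definitions involves complex scalars, so we regard $X$ as a real space. The case $X = \{0\}$ is trivial.
In Steps 1 to 3 we assume that $\dim X \geq 2$.

By the Hahn--Banach theorem, there are a vector $e$ and nonzero continuous linear functionals $f_1, f_2$
with $f_1(e) = 1$ and $f_2(e) = 0$. Put $Py := f_1(y)\,e$, so that
\begin{equation}\label{Split}
y - Py \in \Ker f_1 \ \ \ \text{ and } \ \ \ Py \in \Ker f_2 \ \ \ \ (y \in X).
\end{equation}
Let $V$ be a neighborhood, which we may take to be convex and symmetric.
Let $W$ be an open convex symmetric neighborhood that corresponds to $\frac12 V$ by topological stability. Then
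\[
U := \big\{y \in X : y - Py \in \tfrac12 W \text{ and } Py \in \tfrac12 W\big\}
\]
is an open symmetric neighborhood. Fix a $U$-chain $(x_j)_{j=0}^k$.

\medskip\noindent
\textbf{Step 1.} \textit{There is a $U$-chain $(z_j)_{j=0}^k$, with $z_j - x_j \in \frac12 V$ for all $j$
and with $z_k = z_0$ if $x_k = x_0$, such that neither of the following two lists contains a repetition:}
\begin{equation}\label{Lists}
f_1(Tz_0),\ldots,f_1(Tz_{k-1}); \ \ \ \ \ \ f_2(z_1),\ldots,f_2(z_k).
\end{equation}

\smallskip
The $U$-chains form an open subset of $X^{k+1}$.
Hence there is an open neighborhood $Z \subset \frac12 V$ such that every choice of points $z_j \in x_j + Z$ is a $U$-chain.
The level sets of $f_1 \circ T$ and of $f_2$ are closed and nowhere dense, so finitely many of them cannot cover $x_j + Z$.
We can thus choose $z_0, z_1, \ldots, z_k$ in turn, each time avoiding the values already taken by $f_1 \circ T$ and by $f_2$.
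If $x_k = x_0$, we stop at $z_{k-1}$ and set $z_k := z_0$.
The second list is then a rearrangement of $f_2(z_0),\ldots,f_2(z_{k-1})$.

\medskip\noindent
\textbf{Step 2.} \textit{There is a homeomorphism $S$ of $X$ with $(S - T)(X) \subset W$ and $S(z_j) = z_{j+1}$ for $0 \leq j < k$.}

\smallskip
For $0 \leq j < k$, let $y_j := z_{j+1} - Tz_j \in U$ and consider the intermediate point
\[
c_j := Tz_j + (y_j - Py_j) = z_{j+1} - Py_j.
\]
By (\ref{Split}) and the definition of $U$,
\[
c_j - Tz_j \in \tfrac12 W \cap \Ker f_1 \ \ \ \text{ and } \ \ \ z_{j+1} - c_j \in \tfrac12 W \cap \Ker f_2.
\]
The numbers $f_1(Tz_j)$ are distinct, and so are the numbers $f_2(c_j) = f_2(z_{j+1})$, since these are the lists (\ref{Lists}).
Applying Lemma~\ref{Shear} to $f_1$ and to $f_2$, with $C := \frac12 W$, we get homeomorphisms $h_1, h_2$ of $X$ such that
\[
h_1(Tz_j) = c_j, \ \ \ \ h_2(c_j) = z_{j+1} \ \ \ \text{ and } \ \ \ (h_i - I)(X) \subset \tfrac12 W \ \ (i = 1,2).
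\]
Since $\frac12 W + \frac12 W = W$, we can take $S := h_2 \circ h_1 \circ T$.

\medskip\noindent
\textbf{Step 3.} \textit{Conclusion when $\dim X \geq 2$.}

\smallskip
By the choice of $W$, there is a map $\phi$ with $T \circ \phi = \phi \circ S$ and $(\phi - I)(X) \subset \frac12 V$.
The vector $a := \phi(z_0)$ satisfies $T^j a = \phi(z_j)$, and therefore
\[
x_j - T^j a = (x_j - z_j) + (z_j - \phi(z_j)) \in V \ \ \ (0 \leq j \leq k).
\]
If $x_k = x_0$, then also $T^k a = \phi(z_k) = \phi(z_0) = a$. Both shadowing properties follow.

\medskip\noindent
\textbf{Step 4.} \textit{The case $X = \R$.}

\smallskip
Write $Tx = \lambda x$. Suppose that $|\lambda| = 1$.
For any $\delta > 0$, the homeomorphism $S(x) := \lambda(x + \delta \arctan x)$ satisfies $|S - T| < 2\delta$
and $|S^n(1)| \geq 1 + n\delta\pi/4$.
But $T \circ \phi = \phi \circ S$ forces $|\phi(S^n(1))| = |\phi(1)|$ for all $n$, so that $\phi - I$ is unbounded.
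This contradicts topological stability. Hence $|\lambda| \neq 1$.

Now let $(x_j)_{j=0}^k$ be a chain whose errors $y_j := x_{j+1} - \lambda x_j$ satisfy $|y_j| < \delta$.
Extend $y_0,\ldots,y_{k-1}$ to a $k$-periodic sequence on $\Z$ and put
\[
u_j := \sum_{n=0}^\infty \lambda^n y_{j-1-n} \ \text{ if } |\lambda| < 1, \ \ \ \ \ \
u_j := -\sum_{n=0}^\infty \lambda^{-n-1} y_{j+n} \ \text{ if } |\lambda| > 1.
\]
Then $u_{j+1} - \lambda u_j = y_j$, so $a := x_0 - u_0$ satisfies $x_j - T^j a = u_j$ for $0 \leq j \leq k$.
Since $|u_j| \leq \delta/\big|1 - |\lambda|\big|$, this gives finite shadowing.
Since $u_k = u_0$, we also have $T^k a = a$ when $x_k = x_0$.
\end{proof}

\begin{remark}
(a) Steps 1 to 3 do not use the linearity of $T$, so they apply to every topologically stable homeomorphism of a locally convex
space of real dimension at least two.

\smallskip\noindent
(b) In each perturbation $S$ used above, $(S - T)(X)$ is a bounded subset of a finite-dimensional subspace.
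Stability under such perturbations alone is therefore enough for the conclusion of Theorem~\ref{Main}.

\smallskip\noindent
(c) A shear moves whole hyperplanes. Thus we do not recover the auxiliary results of \cite{BCDFP} on homeomorphisms
with prescribed support or on proper open convex subsets of $X$. Theorem~\ref{Main} does not need them.
\end{remark}


\section{Generalized hyperbolic operators}\label{GHSection}

According to \cite[Definition~1]{BCDFP}, an operator $T \in L(X)$ is {\em generalized hyperbolic} if $X$ is a topological direct sum
$M \oplus N$ such that:
\begin{itemize}
\item $T(M) \subset M$, $T(N) \supset N$, and $T$ maps $N$ isomorphically onto $T(N)$;
\item with $R := (T|_N)^{-1}|_N$, each continuous seminorm $p$ admits a continuous seminorm $q$ and a number $t \in (0,1)$ for which
  \[
  p(T^n y) \leq t^n q(y) \ \ \text{ and } \ \ p(R^n z) \leq t^n q(z) \ \ \ \ (y \in M,\ z \in N,\ n \geq 0).
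  \]
\end{itemize}
It is {\em hyperbolic} if also $T(N) \subset N$.
The {\em positive shadowing property} and, for invertible $T$, the {\em shadowing property} are defined like finite shadowing,
with sequences indexed by $j \geq 0$ and by $j \in \Z$, respectively.

The next statement gathers \cite[Theorems~2 and~6]{BCDFP}.
There, the three parts are obtained from three different formulas for the shadowing vector.
We obtain them together from the Green function of the equation $u_{j+1} - Tu_j = y_j$, as in Step~4 above.
This technique is standard on Banach spaces (see \cite{DraPit26,MTST}, for instance), and we claim no novelty for it.

\begin{theorem}\label{GH}
Let $T \in L(X)$ be generalized hyperbolic.
\begin{itemize}
\item [\rm (a)] $T$ has the finite shadowing property.
\item [\rm (b)] If $X$ is sequentially complete, then $T$ has the strict periodic shadowing property.
\item [\rm (c)] Let the topology of $X$ be given by a directed family $(\|\cdot\|_\alpha)$ of complete seminorms,
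  with kernels $K_\alpha$. If $T(K_\alpha) \subset K_\alpha$ for all $\alpha$, then $T$ has the positive shadowing property.
  If $T \in GL(X)$ and $T(K_\alpha) = K_\alpha$ for all $\alpha$, then $T$ has the shadowing property.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P_M, P_N$ be the projections of the decomposition.
Put $G_n := T^n P_M$ for $n \geq 0$ and $G_n := -R^{|n|} P_N$ for $n < 0$. Then
\[
G_0 - TG_{-1} = I \ \ \ \text{ and } \ \ \ G_n - TG_{n-1} = 0 \ \ (n \neq 0).
\]
As the projections are continuous, each continuous seminorm $p$ admits a continuous seminorm $q$ and a number $t \in (0,1)$ with
\begin{equation}\label{Decay}
p(G_n y) \leq t^{|n|} q(y) \ \ \ \ (y \in X,\ n \in \Z).
\end{equation}
Given a neighborhood $V$, choose $p$ with $\{p < 1\} \subset V$ and let $U := \{q < (1-t)/2\}$.
For any sequence $(y_i)_{i \in \Z}$ in $U$, the finite sums $u_j^m := \sum_{|i| \leq m} G_{j-1-i}\, y_i$ satisfy
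\begin{equation}\label{Green}
p(u_j^m) \leq \frac{1+t}{2} < 1 \ \ \ \text{ and } \ \ \ u_{j+1}^m - Tu_j^m = y_j \ \ \ \ (m \geq |j|).
\end{equation}
Let $(x_j)$ be a finite or infinite sequence whose errors $y_j := x_{j+1} - Tx_j$ lie in $U$.
We extend the errors to $\Z$ by zero in (a) and (c), and periodically in (b).

\smallskip\noindent
(a): For a chain $(x_j)_{j=0}^k$, (\ref{Green}) shows that $a := x_0 - u_0^k$ satisfies $x_j - T^j a = u_j^k \in V$
for $0 \leq j \leq k$.

\smallskip\noindent
(b): For a cycle $(x_j)_{j=0}^k$, the $k$-periodic sequence $(y_i)$ takes finitely many values.
By (\ref{Decay}), applied to every continuous seminorm, and by sequential completeness, the limits
\[
u_j := \lim_{m \to \infty} u_j^m = \sum_{n \in \Z} G_n\, y_{j-1-n}
\]
exist. They are $k$-periodic in $j$.
By (\ref{Green}), $a := x_0 - u_0$ satisfies $x_j - T^j a = u_j \in V$ for $0 \leq j \leq k$, and so $T^k a = x_k - u_k = a$.

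\smallskip\noindent
(c): Choose $\theta$ and $\eps > 0$ with $\{\|\cdot\|_\theta < \eps\} \subset V$.
Then choose $\alpha$ and $c > 0$ with $\|x\|_\theta \leq \|x\|_\alpha$ and $\|Tx\|_\theta \leq c\,\|x\|_\alpha$ for all $x$,
and take $p := \|\cdot\|_\alpha/\eps$ above.
By (\ref{Decay}), each sequence $(u_j^m)_m$ is $p$-Cauchy, so it has a $p$-limit $u_j$.
Passing to the limit in (\ref{Green}) gives $\|u_j\|_\theta < \eps$ and $u_{j+1} - Tu_j - y_j \in K_\theta$.
Thus $z_j := x_j - u_j$ satisfies $z_{j+1} - Tz_j \in K_\theta$.
By induction, $z_j - T^j z_0 \in K_\theta$ for all $j \geq 0$ under the first hypothesis, and for all $j \in \Z$ under the second.
For these $j$ we get $\|x_j - T^j z_0\|_\theta = \|u_j\|_\theta < \eps$.
\end{proof}

Problem~D of \cite{BCDFP} asks whether invertible generalized hyperbolic operators on non-normable sequentially complete
locally convex spaces, and in particular on Fr\'echet spaces, must be topologically stable.
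A shear with infinitely many nodes shows that they need not be.
The operator below is suggested by a result of Bernardes and Peris \cite[Theorem~2]{BerPer24},
who showed that it lacks the shadowing property.

\begin{example}\label{Entire}
Let $H(\C)$ be the Fr\'echet space of entire functions, with the norms $\|x\|_r := \max_{|\zeta| \leq r} |x(\zeta)|$, $r \in \N$.
\textit{The hyperbolic operator $T := 2I$ on $H(\C)$ is not topologically stable.}

Otherwise, some neighborhood $W := \{\|\cdot\|_r \leq \delta\}$ would correspond to $V := \{\|\cdot\|_1 < 1\}$.
Let $f(x) := \operatorname{Re} x(0)$ and $y_j(\zeta) := \delta\, (\zeta/r)^{j+1}$ for $j \geq 0$. Note that $y_j \in W \cap \Ker f$.
Let $g : \R \to W \cap \Ker f$ take the value $y_j$ at $2^{j+1}$, be affine between consecutive nodes,
and be constant on $(-\infty,2]$.
As in Lemma~\ref{Shear}, $h := I + g \circ f$ is a homeomorphism, and $S := h \circ T$ satisfies $(S - T)(H(\C)) \subset W$.
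Let $\phi$ be the map given by topological stability.

The orbit $x_n := S^n(1)$ of the constant function $1$ satisfies $f(x_n) = 2^n$ and $x_{n+1} = 2x_n + y_n$. Hence
\[
2^{-n} x_n(\zeta) = 1 + \delta \sum_{j=1}^n \Big(\frac{\zeta}{2r}\Big)^j.
\]
Put $a := \phi(1)$. From $2^n a = \phi(x_n) \in x_n + V$ we get $\|a - 2^{-n} x_n\|_1 < 2^{-n}$ for all $n$.
So the Taylor series of $a$ at $0$ is $1 + \delta \sum_{j \geq 1} (\zeta/2r)^j$, whose radius of convergence is $2r$.
This is impossible, because $a$ is entire.
\end{example}


\section{An open problem}\label{FinalSection}

In Example~\ref{Entire}, an infinite approximate orbit could be realized by a shear because its nodes do not accumulate in $\R$.
We do not know whether something similar can be arranged for an arbitrary operator.

\medskip\noindent
\textbf{Problem A.} Does Corollary~\ref{Banach} extend to Fr\'echet spaces?
That is, must a topologically stable operator on a Fr\'echet space have the shadowing property?


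\end{document}
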